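# Existence, Stability and Multiplicity of Equilibria in the Menu-Cost Mean-Field Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the price-setting mean-field game of Alvarez, Lippi and Souganidis without linearizing it. Firms face Brownian shocks, pay a fixed cost to change their price, and track a fraction $\alpha\in(0,1)$ of the average price gap. An equilibrium exists for every initial distribution, and in every equilibrium the average gap returns to zero. After a monetary shock it does so without overshooting. The equilibrium is unique if the shock is small, whatever the value of $\alpha$, and for all shocks if $\alpha$ is small. For large shocks it is unique if and only if $\alpha\le 1/2$. Above this value there is a continuum of equilibria, indexed by the date at which firms adjust together.

**AMS 2020**: 49N80; 49N25; 60G40; 91B64. **JEL**: E31; E52; C73.

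## 1 Introduction

Firms change their prices infrequently, and this gives monetary policy real effects. A standard explanation is a fixed cost of adjustment, or menu cost. In Golosov and Lucas (2007), each firm lets its price drift away from the desired level and resets it when the gap reaches a threshold. The Calvo-plus model of Nakamura and Steinsson (2010) adds occasional opportunities to adjust cheaply.

When a firm's desired price rises with the prices of its competitors, these decisions become a game. Ball and Romer (1991) showed in a static model that such strategic complementarity can produce several equilibria. Caballero and Engel (1993) related uniqueness to the dispersion of firms over their price cycle, and John and Wolman (2004) examined existence and uniqueness in discrete time. Determinacy also matters for quantitative work on large shocks, such as Blanco et al. (2024).

The closest work to ours is Alvarez, Lippi and Souganidis (2023), who formulate the Calvo-plus economy as a mean-field game. When the complementarity is not too strong, they prove existence and uniqueness of the *perturbed* equilibrium, which solves the system linearized in the size of the shock. This leaves open whether the game itself has an equilibrium after a shock of positive size, whether that equilibrium is unique, and whether the effect of the shock dies out. We address these questions for the discounted infinite-horizon game.

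Mathematically, this is a time-dependent mean-field game of impulse control. Bertucci (2020) developed a variational theory for such games on the torus with finitely many jump sizes. His uniqueness proof follows the monotonicity argument of Lasry and Lions (2007), and under complementarity the coupling has the opposite sign. Basei, Cao and Guo (2022) and Christensen, Neumann and Sohr (2021) solve impulse games in which players interact through a long-run quantity. Höfer (2026) proves long-time convergence results for non-monotone potential games, with drift control on the torus. None of these results covers our model, in which the fixed cost also makes the firm's problem non-convex.

We freeze the aggregate path and write the firm's problem as an optimal stopping problem. Three arguments then control the aggregate response.

- A reflection principle shows that the average gap eventually stays within the range of the target. It combines moving planes (Serrin, 1971) with mirror coupling (Lindvall and Rogers, 1986).
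- Equilibria are obtained by minimizing a potential, an idea going back to Lasry and Lions (2007), over suitable invariant sets.
- Near the steady state the response map is almost non-expansive. We bound the movement of the thresholds by comparing translates of the stopping value, a technique used for singular controls and constant means by Aïd, Cannerozzi and Ferrari (2026, Lemma A.1). We then use an approximate form of the principle of Crandall and Tartar (1980) that order-preserving maps commuting with translations are non-expansive.

The paper makes three contributions. First, we prove existence and global stability for every $\alpha<1$ and every initial distribution. Second, we prove uniqueness in the nonlinear game for small shocks and every $\alpha<1$, and for all shocks when $\alpha$ is small. Third, we show that uniqueness fails in general, and we identify $\alpha=1/2$ as the exact threshold for large shocks.

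Section 2 describes the game and states the results, and Section 3 interprets them. Section 4 develops the fixed-point analysis and proves the theorems. Section 5 concludes. The estimates for the frozen problem are proved in the appendices.

## 2 Model and main results

### 2.1 Price gaps and adjustments

Fix a discount rate $\rho>0$, a menu cost $\psi>0$ and a rate $\zeta\ge0$ of free adjustments. The case $\zeta=0$ is the Golosov–Lucas model. Let $m_0$ be a probability law on $\mathbb R$.

A *strategy* $\pi$ is defined on a filtered probability space satisfying the usual conditions. The space carries a Brownian motion $B$, a Poisson process $N$ of intensity $\zeta$, and an $\mathcal F_0$-measurable variable $x_{0-}$ with law $m_0$. The firm chooses an adapted, càdlàg, piecewise constant process $A$ with $A_{0-}=0$. Its price gap is
$$x_t=x_{0-}+\sqrt2\,B_t+A_t .$$
A jump of $A$ is free if $N$ jumps at the same time, and costs $\psi$ otherwise. Given a bounded Borel *target* $y:[0,\infty)\to\mathbb R$, the firm minimizes
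$$J(\pi;y)=\mathbb E\Big[\int_0^\infty e^{-\rho t}(x_t-y_t)^2dt+\psi\sum_{t\ \text{paid jump}}e^{-\rho t}\Big].$$

We write $\|\cdot\|$ for the essential supremum norm, $\langle f,h\rangle=\int_0^\infty e^{-\rho t}f_th_t\,dt$ and $|f|_\rho^2=\langle f,f\rangle$. Relations between functions of time are understood almost everywhere. If $\pi$ has finite cost, its average gap $X^\pi_t=\mathbb E x_t$ satisfies
$$J(\pi;y)=J(\pi;0)-2\langle X^\pi,y\rangle+|y|_\rho^2. \tag{2.1}$$

### 2.2 Equilibrium and monetary shocks

Throughout, $\alpha\in(0,1)$ is the degree of complementarity.

**Definition 2.1.** An *equilibrium* is a bounded function $X$ such that $X=X^\pi$ for some strategy $\pi$ minimizing $J(\cdot\,;\alpha X)$.

Uniqueness always refers to the path $X$. We do not assume that equilibrium strategies are Markov or of threshold type. Alvarez, Lippi and Souganidis use a general volatility and a flow cost proportional to $(x+\theta X)^2$. A change of units gives our normalization, with $\theta=-\alpha$.

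For $y=0$, the firm resets its gap to $0$ at every free opportunity and whenever $|x_t|$ reaches a threshold $b>0$ (see Appendix A.3). The stationary density $\bar m$ is supported on $[-b,b]$. It is proportional to $\sinh(\sqrt\zeta\,(b-|x|))$, or to $b-|x|$ if $\zeta=0$. In particular it is even, unimodal and Lipschitz. A *monetary shock* of size $\delta\ge0$ is the initial condition $m_0=m_\delta$, where
$$m_\delta(x)=\bar m(x+\delta).$$
Negative shocks are symmetric.

### 2.3 The set of equilibria

The thresholds $\alpha_0,\delta_0,\delta_1,\delta_2$ below may depend on $(\rho,\zeta,\psi)$.

**Theorem 2.1 (Existence and global stability).** *For every $m_0$ there is an equilibrium. For every equilibrium there are $C,\lambda>0$ such that $|X_t|\le Ce^{-\lambda\sqrt t}$. If $m_0=m_\delta$, every equilibrium satisfies $-\delta\le X\le0$.*

**Theorem 2.2 (Uniqueness).** *Let $m_0=m_\delta$.*

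1. *For every $\alpha\in(0,1)$ there is $\delta_0(\alpha)>0$ such that the equilibrium is unique for $\delta\le\delta_0(\alpha)$.*
2. *There is $\alpha_0>0$ such that, for $\alpha\le\alpha_0$, the equilibrium is unique for every $\delta$.*

**Theorem 2.3 (Large shocks).** *Let $m_0=m_\delta$.*

1. *There is $\delta_1$ such that, for $\alpha\le1/2$ and $\delta\ge\delta_1$, the only equilibrium is $X=0$.*
2. *For $\alpha>1/2$ there is $\delta_2(\alpha)>4$ with the following property. If $\delta\ge\delta_2(\alpha)$, then for every sufficiently small $t_*>0$ there is an equilibrium with*
$$X_t\le-\delta/2\quad(t<t_*),\qquad X_t\ge-2\quad(t\ge t_*).$$
*In particular, there is a continuum of equilibria.*

The constant $\alpha_0$ cannot be chosen independently of the other parameters.

**Proposition 2.4 (Intermediate shocks).** *Fix $\rho,\zeta>0$ and $\alpha\in(0,1)$. For all large $\psi$, the shock $\delta=(1+\alpha/4)\sqrt{(\rho+\zeta)\psi}$ admits at least two equilibria.*

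## 3 Economic implications

In this model the deviation of output from its steady state is proportional to $-X$. By Theorem 2.1, a monetary expansion never lowers output, and its cumulative effect is finite. Output has no self-fulfilling cycles, and in the absence of a shock it stays at its steady-state level. The restriction $\alpha<1$ is needed for stability: at $\alpha=1$, translation invariance makes $X\equiv-\delta$ an equilibrium.

The threshold $1/2$ has a simple informal explanation. Suppose that after a large shock all other firms wait until $t_*$. The target is then about $-\alpha\delta$ before $t_*$ and about $0$ afterwards. If $t_*$ is small, a firm will pay the menu cost only once. Waiting at $-\delta$ costs about $(1-\alpha)^2\delta^2$ per unit of time, while moving to the final price early costs about $\alpha^2\delta^2$. Waiting is better when $\alpha>1/2$, regardless of the other parameters.

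The multiplicity in Proposition 2.4 is of the Ball–Romer kind: firms coordinate on whether to pay the menu cost at all. Together with Theorems 2.2 and 2.3, it shows that determinacy need not be monotone in the size of the shock. An economy with $\alpha\le1/2$ can have one equilibrium for small shocks, several for an intermediate shock, and one again for large shocks.

## 4 Analysis of the equilibrium problem

We first solve the firm's problem for a frozen target, then bound the resulting average gap, and finally impose consistency.

### 4.1 The optimal rule for a frozen target

Fix a bounded target $y$ and put $\beta=\rho+\zeta$. Let $V(t,x)=V^y(t,x)$ be the minimal cost, discounted to time $t$, of a firm whose gap is $x$ before its decision at $t$. Under $\mathbb E_{t,x}$, let $\xi_s=x+\sqrt2(B_s-B_t)$ be the uncontrolled gap. For $D\ge0$ set
$$R(D)=\inf\Big\{s+\sqrt{2\psi/G}\ :\ s>0,\ \ G=s(D+s)-\beta\psi-2/\beta>0\Big\}.$$
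The function $R$ is non-increasing and tends to $0$ as $D\to\infty$.

**Proposition 4.1 (The frozen problem).**

1. *$V$ is bounded and continuous, and $V(t,\cdot)$ has a smallest minimizer $r_t$. Put*
$$\mu_t=V(t,r_t),\qquad W=\mu+\psi-V\in[0,\psi],\qquad \mathcal C=\{W>0\},\qquad\mathcal S=\{W=0\}.$$
*The feedback strategy, which resets the gap to $r_t$ whenever $N$ jumps or the state is in $\mathcal S$, is optimal. We denote its average gap by $X^y$.*

2. *$\mu$ is Lipschitz. With $c=\beta\psi+\rho\mu-\dot\mu$ and $g(t,x)=c_t-(x-y_t)^2$,*
$$W(t,x)=\sup_\sigma\mathbb E_{t,x}\int_t^\sigma e^{-\beta(s-t)}g(s,\xi_s)\,ds. \tag{4.1}$$
*The supremum is over stopping times and is attained at the first entry time $\tau$ into $\mathcal S$.*

3. *Suppose $\underline y\le y\le\overline y$ on $[t_0,\infty)$, and let $D=\overline y-\underline y$. For $t\ge t_0$ we have $r_t\in[\underline y,\overline y]$ and*
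$$W(t,a+z)\le W(t,a-z)\qquad(a\ge\overline y,\ z\ge0), \tag{4.2}$$
*with the reverse inequality for $a\le\underline y$. Moreover,*
$$(r_t-y_t)^2\le c_t-\beta\psi\le\frac2\beta+\max_{r\in[\underline y,\overline y]}(r-y_t)^2, \tag{4.3}$$
$$\mathcal C_t:=\{x:(t,x)\in\mathcal C\}\subset[\,\underline y-D-R(D),\ \overline y+D+R(D)\,]. \tag{4.4}$$

4. *If $\|y\|,\|\hat y\|\le M$, there is $C$, depending only on $(M,\rho,\zeta,\psi)$, such that $X^y$ has variation at most $C$ on unit intervals, $V$ is $C$-Lipschitz in $t$, $|V_{xx}|\le C$, and*
$$|V^{\hat y}(t,x)-V^y(t,x)|\le C\int_t^\infty e^{-\rho(s-t)}|\hat y_s-y_s|\,ds. \tag{4.5}$$

*Proof.* See Appendix A.1. ∎

### 4.2 Bounds on the aggregate response

Fix $T$. Let $P(t,x)$ be the expectation of $x_T$ under the feedback strategy started from $x$ at time $t\le T$.

**Proposition 4.2 (Reflection principle).** *If $y\le a$ on $[t_0,\infty)$, then for $t_0\le t\le T$ and $z\ge0$,*
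$$P(t,a-z)\le a,\qquad P(t,a-z)+P(t,a+z)\le2a. \tag{4.6}$$
*The mirror statements hold if $y\ge a$. If $\|y\|\le M$, there are $C,\lambda>0$, depending only on $(M,\rho,\zeta,\psi)$, such that*
$$\|X^y\|\le M+(2M+R(0))\,m_0(\{|x|>M\}), \tag{4.7}$$
$$|X^y_{t+h}|\le\operatorname*{ess\,sup}_{s\ge t}|y_s|+Ce^{-\lambda h}\qquad(t,h\ge0). \tag{4.8}$$
*If $m_0=m_\delta$ and $\underline y\le y\le\overline y$, then*
$$\min(\underline y,-\delta)\le X^y\le\max(\overline y,-\delta). \tag{4.9}$$

*Proof.* See Appendix A.2. ∎

The next estimate is the main step towards uniqueness. Its constant must be close to $1$ in order to cover every $\alpha<1$.

**Proposition 4.3 (Lipschitz estimate).** *There is a constant $C_*$ with the following property. For every $\varepsilon>0$ there is $\nu>0$ such that, for $m_0=m_\delta$ with any $\delta\ge0$, and for $\|y\|,\|\hat y\|\le\nu$,*
$$\|X^{\hat y}-X^y\|\le\big(1+\varepsilon+C_*\min(\delta,1)\big)\,\|\hat y-y\|.$$

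*Proof.* See Appendix A.3. ∎

These bounds concern the feedback strategy. The following lemma transfers them to all optimal strategies.

**Lemma 4.4.** *Let $\pi$ be optimal for $y$, and let $F$ be a Borel function of time. Suppose that $X^{\hat y}\le F+\omega(\|\hat y-y\|)$ for all $\hat y$ near $y$, where $\omega(0+)=0$. Then $X^\pi\le F$. The same holds for lower bounds.*

*Proof.* Adding the optimality inequalities for $y$ and $\hat y$ and using (2.1) gives $\langle X^{\hat y}-X^\pi,\hat y-y\rangle\ge0$. Take $\hat y=y+s\varphi$ with $\varphi=\mathbf 1_{\{X^\pi>F\}}$, and let $s\downarrow0$. We obtain $\langle X^\pi-F,\varphi\rangle\le0$, so $\varphi=0$. ∎

### 4.3 Consistency and the fixed point

Define the potential
$$\Psi(y)=\int V^y(0,x)\,m_0(dx)+\Big(\frac1\alpha-1\Big)|y|_\rho^2 .$$
For bounded Borel functions $f_1\le f_2$, call the set $\mathcal K=\{y:f_1\le y\le f_2\}$ *invariant* if $\alpha X^y\in\mathcal K$ for all $y\in\mathcal K$.

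**Proposition 4.5 (Fixed points).** *On an invariant set, $\Psi$ attains its minimum. Every minimizer satisfies $y=\alpha X^y$, so that $y/\alpha$ is an equilibrium.*

*Proof.* By (2.1),
$$J(\pi;y)+\Big(\frac1\alpha-1\Big)|y|_\rho^2=J(\pi;0)-\alpha|X^\pi|_\rho^2+\frac1\alpha|y-\alpha X^\pi|_\rho^2. \tag{4.10}$$
Let $\pi$ be the feedback strategy for $y$, and evaluate (4.10) at the targets $y$ and $\alpha X^y$. This gives
$$\Psi(\alpha X^y)\le\Psi(y)-\alpha^{-1}|y-\alpha X^y|_\rho^2. \tag{4.11}$$
Hence, if $(y^n)$ is a minimizing sequence in $\mathcal K$, so is $(\alpha X^{y^n})$. The latter is uniformly bounded and has uniformly bounded variation on compact intervals. By Helly's theorem, a subsequence converges in $|\cdot|_\rho$ to an element of $\mathcal K$. By (4.5), the limit is a minimizer. The last claim follows from (4.11). ∎

### 4.4 Proofs of the main results

*Proof of Theorem 2.1.* By (4.7), the set $\{\|y\|\le M\}$ is invariant for large $M$. Proposition 4.5 gives an equilibrium.

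Let $X$ be any equilibrium and $M(t)=\operatorname{ess\,sup}_{s\ge t}|X_s|$. By (4.8) and Lemma 4.4, $M(t+h)\le\alpha M(t)+Ce^{-\lambda h}$. Iterating $n$ times with $h=n$ gives
$$M(n^2)\le\alpha^nM(0)+Ce^{-\lambda n}/(1-\alpha),$$
which is the stated decay.

Now let $m_0=m_\delta$, and let $\underline X,\overline X$ be the essential infimum and supremum of $X$. By (4.9) and Lemma 4.4, $\overline X\le\max(\alpha\overline X,-\delta)$ and $\underline X\ge\min(\alpha\underline X,-\delta)$. Since $\alpha<1$, we get $\overline X\le0$ and $\underline X\ge-\delta$. ∎

*Proof of Theorem 2.2.* If $\|y\|<\nu$, Proposition 4.3 and Lemma 4.4 show that every optimal strategy has average gap $X^y$. It therefore suffices to show that all equilibrium targets $y=\alpha X$ satisfy $\|y\|<\nu$, and that $y\mapsto\alpha X^y$ has Lipschitz constant below $1$ on this ball.

For part 1, choose $\varepsilon$ with $\alpha(1+2\varepsilon)<1$, and take $\delta_0<\min(\nu,\varepsilon/C_*)$. Theorem 2.1 gives $\|y\|\le\delta<\nu$.

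For part 2, let $\alpha\le1/4$. An equilibrium target takes values in $[-\alpha\|X\|,0]$. By (4.4) and Lemma 4.4, $\|X\|\le2\alpha\|X\|+R(0)$. Thus $\|y\|\le2\alpha R(0)$ for every $\delta$. Take $\varepsilon=1$, and choose $\alpha_0\le1/4$ with $2\alpha_0R(0)<\nu$ and $\alpha_0(2+C_*)<1$. ∎

*Proof of Theorem 2.3, part 1.* Let $X$ be an equilibrium, $M=\|X\|\le\delta$ and $y=\alpha X$. The bounds on $X^y$ used below are stable under uniformly small perturbations of $y$, so they apply to $X$ by Lemma 4.4.

Take $\delta$ so large that $R(\delta/2)<b/2$. Since $-\delta/2\le y\le0$, (4.4) gives $\mathcal C_t\subset(-\delta-b/2,\infty)$. The firms with $x_{0-}\le-\delta-b/2$ have mass $q=\int_{-b}^{-b/2}\bar m>0$, and they adjust at time $0$. By (4.6), their expected gap is at least $-\delta/2$ at all times. All other gaps exceed $-\delta-b/2$. Therefore
$$M\le(1-q/2)\delta+b/2 .$$

Next, $-\alpha M\le y\le0$ and $2\alpha\le1$ give $\mathcal C_0\subset[-M-R(0),\infty)$. If $q\delta/2>R(0)+3b/2$, this half-line does not meet the support of $m_\delta$. Every firm then adjusts at time $0$, and (4.6) gives $X\ge-\alpha M$. Hence $M=0$. Since an equilibrium exists, it is $X=0$. ∎

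*Proof of Theorem 2.3, part 2.* Fix $\alpha'\in(1/2,\alpha)$ and put $L=2+R(0)$. Take $\delta>4$ so large that
$$(2\alpha'-1)\delta>b+2+L,\qquad(1-\alpha'/\alpha)\,\delta>b+1. \tag{4.12}$$
By Proposition 4.5, it suffices to show that for small $t_*$ the following set is invariant:
$$\mathcal K=\{y:\ -\alpha\delta\le y\le-\alpha'\delta\text{ on }[0,t_*),\quad-1\le y\le0\text{ on }[t_*,\infty)\}.$$
Let $y\in\mathcal K$. By (4.9), $-\delta\le X^y\le0$. By (4.4), $\mathcal C_t\subset(-\infty,\delta+R(0)]$ for all $t$, and $\mathcal C_t\subset[-L,L]$ for $t\ge t_*$.

**Step 1: firms wait until $t_*$.** The function $W$ is Lipschitz in time, with a constant independent of $t_*$ and of $y\in\mathcal K$. For small $t_*$ and $t<t_*$ we thus have $W(t_*,r_t)>0$, and so $|r_t|\le L$. For $t<t_*$ and $|x+\delta|\le b+2$, (4.3) and (4.12) give
$$g(t,x)\ge(r_t-y_t)^2-(x-y_t)^2=(r_t-x)(r_t+x-2y_t)>0 .$$
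Stopping in (4.1) on exit from this rectangle shows that $W>0$ for $t<t_*$ and $|x+\delta|\le b+1$.

**Step 2: invariance.** Consider the event that $N_{t_*}=0$ and $\sup_{t\le t_*}|\sqrt2B_t|\le1$. Its probability $1-q$ tends to $1$ as $t_*\to0$. On this event the firm does not adjust before $t_*$. It adjusts at $t_*$, because its gap is then below $-L$. For small $t_*$ and $t<t_*$, (4.12) gives
$$X^y_t\le-(1-q)(\delta-b-1)+q(\delta+R(0))\le-\alpha'\delta/\alpha .$$
For $t\ge t_*$, (4.6) gives $X^y_t\ge-1-qL\ge-1/\alpha$. Hence $\alpha X^y\in\mathcal K$. ∎

*Proof of Proposition 2.4.* Let $\psi\to\infty$ and $L=2+R(0)$. The definition of $R$ gives $L\le(1+o(1))\sqrt{\beta\psi}$. For $0\le k\le b$,
$$\int_{|x|>k}\bar m=\frac{\sinh^2(\sqrt\zeta(b-k)/2)}{\sinh^2(\sqrt\zeta\, b/2)}\le e^{-\sqrt\zeta k}.$$
So $\bar m$ has bounded variance, and $q=\int_{-L}^\infty m_\delta$ satisfies $qL\to0$.

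Let $\mathcal K_1=\{-1\le y\le0\}$. For $y\in\mathcal K_1$ we have $\mathcal C_t\subset[-L,L]$, so a mass of at least $1-q$ pays to adjust at time $0$. By (4.6) and (4.9), $-1-qL\le X^y\le0$. Thus $\mathcal K_1$ is invariant for large $\psi$, and $\Psi\ge(1-q)\psi$ on it.

The set $\mathcal K_2=\{-\delta\le y\le0\}$ is invariant by (4.9). Let $\pi$ reset the gap to $0$ at every free opportunity and never pay. Then $X^\pi_t=-\delta e^{-\zeta t}$, so $\alpha X^\pi\in\mathcal K_2$. Also $J(\pi;0)\le\delta^2/\beta+O(1)$. By (4.10),
$$\Psi(\alpha X^\pi)\le\frac{\delta^2}\beta-\frac{\alpha\delta^2}{\rho+2\zeta}+O(1)\le\Big(1+\frac\alpha4\Big)^2\Big(1-\frac\alpha2\Big)\psi+O(1).$$
The coefficient of $\psi$ is less than $1$. For large $\psi$, a minimizer over $\mathcal K_2$ therefore lies outside $\mathcal K_1$, and Proposition 4.5 gives two equilibria. ∎

## 5 Conclusion

For complementarity below one, the menu-cost game always has an equilibrium, and the aggregate effect of any shock dies out. The uniqueness found in the linearized model holds in the game itself when the shock is small. For large shocks it holds exactly when $\alpha\le1/2$.

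Some finer questions remain. We have not located the boundary of the multiplicity region at intermediate shocks, and our constants $\delta_0$ and $\alpha_0$ are not explicit. We do not claim that the decay rate in Theorem 2.1 is sharp, and we have not studied differentiability of the equilibrium in $\delta$.

## A Appendices

### A.1 The frozen problem

*Proof of Proposition 4.1.* For bounded continuous $\mu\ge-\psi$, define
$$V[\mu](t,x)=\inf_\sigma\mathbb E_{t,x}\Big[\int_t^\sigma e^{-\beta(s-t)}\big((\xi_s-y_s)^2+\zeta\mu_s\big)ds+e^{-\beta(\sigma-t)}(\mu_\sigma+\psi)\Big]. \tag{A.1}$$
This function is bounded. It is also continuous. Indeed, after shifting time to start at $0$, the expectation is continuous in $(t,x)$ uniformly in $\sigma$, by continuity of translations in $L^1$.

**Step 1: mirror comparison.** Suppose $y\le a$ on $[t,\infty)$, and start $\xi$ at $a+z$. Let $\xi'$ equal $2a-\xi$ until $\xi$ hits $a$, and $\xi$ afterwards. Before that time,
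$$(\xi-y)^2-(\xi'-y)^2=4(\xi-a)(a-y)\ge0. \tag{A.2}$$
Using the same stopping time for both processes gives $V[\mu](t,a-z)\le V[\mu](t,a+z)$. The mirror statement holds when $y\ge a$. So if $\underline y\le y\le\overline y$ on $[t,\infty)$, then $V[\mu](t,\cdot)$ is non-increasing on $(-\infty,\underline y]$ and non-decreasing on $[\overline y,\infty)$. In particular, $\mathcal T\mu=\min_xV[\mu](\cdot,x)$ is well defined and continuous.

**Step 2: a fixed point of $\mathcal T$.** We use the concavity argument of Hanouzet and Joly (1978). The map $\mathcal Uf=\mathcal T(f-\psi)+\psi$ is increasing, concave and $1$-Lipschitz on bounded continuous $f\ge0$. Taking $\sigma=\infty$ shows that $\mathcal UK\le K$ for a large constant $K$ depending only on $\|y\|$ and the parameters. Also $\mathcal U0\ge\rho\psi/\beta=:qK$, with $q\in(0,1)$.

The iterates $f_n=\mathcal U^nK$ decrease. If $f_{n+1}\ge(1-a)f_n$ with $a\in[0,1]$, concavity gives
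$$f_{n+2}\ge(1-a)f_{n+1}+aqK\ge(1-a(1-q))f_{n+1}.$$
So $f_n$ converges uniformly, and $\mathcal T$ has a fixed point $\mu$. Write $V=V[\mu]$, and define $W,\mathcal C,\mathcal S$ as in the statement. Step 3 identifies $V$ with the value function.

**Step 3: verification.** By standard optimal stopping theory (Peskir and Shiryaev, 2006, Chapter I), the process
$$e^{-\beta s}V(s,\xi_s)+\int_t^se^{-\beta s'}\big((\xi_{s'}-y_{s'})^2+\zeta\mu_{s'}\big)ds'$$
is a submartingale. It is a martingale up to $\tau$, and $\tau$ is optimal.

Step 1 gives (4.2). If some $x>\overline y$ minimized $V(t,\cdot)$, we would have $\tau>t$. Then (A.2) would be strict for $a\in(\overline y,x)$, a contradiction. By symmetry, all minimizers lie in $[\underline y,\overline y]$.

A free adjustment lowers $V$ by at most $V-\mu$, and a paid one by at most $\psi$. Hence, for any strategy of finite cost, $e^{-\rho s}V(s,x_s)$ plus the discounted cost incurred so far is a submartingale. For the feedback strategy it is a martingale up to the $n$-th adjustment, for every $n$. This bounds the expected discounted number of paid adjustments by $2\sup|V|/\psi$, so adjustments do not accumulate. Letting $n,s\to\infty$ proves part 1.

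**Step 4: the function $c$.** For fixed $\sigma$, the expectation in (A.1) is quadratic in $x$, with leading coefficient at most $1/\beta$. Thus $V_{xx}\le2/\beta$, and $V(t,x)\le\mu_t+(x-r_t)^2/\beta$. The submartingale property started from $(t,r_{t+h})$ gives
$$\mu_t\le\int_t^{t+h}\big((r_{t+h}-y_s)^2+\zeta\mu_s\big)ds+e^{-\beta h}\Big(\mu_{t+h}+\frac{2h}\beta\Big)+h^2 .$$
Costs are non-negative, so also $\mu_t\ge e^{-\rho h}\mu_{t+h}$. Therefore $\mu$ is Lipschitz, and letting $h\to0$ gives the upper bound in (4.3). Integration by parts in (A.1) gives (4.1).

For the lower bound, use $W\le\psi=W(t,r_t)$ and the martingale property to get
$$\mathbb E_{t,r_t}\int_t^{\tau\wedge(t+h)}e^{-\beta(s-t)}\big(g(s,\xi_s)-\beta\psi\big)ds\ge0 .$$
Divide by $h$ and let $h\to0$ at a Lebesgue point of $c$ and $y$.

**Step 5: a barrier.** We use the following fact and its mirror image.

> **(B)** If $g\le-G<0$ on $[t_0,\infty)\times(-\infty,a]$ and $W(\cdot,a)\le w$ on $[t_0,\infty)$, then $W(t,x)=0$ for $t\ge t_0$ and $x\le a-\sqrt{2w/G}$.

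To prove it, let $\varphi(x)=\frac G2\big((x-a+\sqrt{2w/G})^+\big)^2$. Then $\varphi\ge0$, $\varphi(a)=w$, and $\varphi''-\beta\varphi+g\le0$ for $x<a$. Itô's formula, up to the earlier of $\tau$ and the hitting time of $a$, gives $W\le\varphi$ for $x\le a$.

For $x\le\underline y-D-s$ and $r,y_t\in[\underline y,\overline y]$, we have
$$(x-y_t)^2-(r-y_t)^2=(r-x)(2y_t-r-x)\ge(D+s)s .$$
Together with (4.3) and (B) with $w=\psi$, this proves (4.4).

**Step 6: regularity.** By (4.4), the feedback process and its jumps after the initial time are bounded. By Step 3, the expected number of jumps per unit time is bounded. This bounds the variation of its mean. Using the feedback strategy for $y$ against the target $\hat y$ gives
$$V^{\hat y}(t,x)-V^y(t,x)\le\int_t^\infty e^{-\rho(s-t)}\big[\hat y_s^2-y_s^2-2(\hat y_s-y_s)\,\mathbb Ex_s\big]ds. \tag{A.3}$$
Exchanging $y$ and $\hat y$ yields (4.5).

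For $\hat y=y(\cdot+h)$ we have $V^{\hat y}(t,\cdot)=V^y(t+h,\cdot)$. The integrals of $\hat y-y$ and $\hat y^2-y^2$ over any interval are then $O(h)$. Integrating by parts in (A.3) and in its counterpart shows that $V$ is Lipschitz in time.

Finally, (4.1) and this Lipschitz bound give $\mathbb E_{t,x}W(t,\xi_{t+h})-W(t,x)\le Ch$ for $x$ in bounded sets. As $W(t,\cdot)$ has bounded support, $W_{xx}\le C$ in the sense of distributions. Step 4 gave $W_{xx}\ge-2/\beta$. ∎

### A.2 The reflection principle

*Proof of Proposition 4.2.* Let $P_n(t,x)$ be the expectation of $x_T-a$ on the event that at most $n$ adjustments occur in $[t,T]$, with $P_{-1}=0$. Define the finite numbers
$$a_n=\sup P_n(t,a-z)^+,\qquad s_n=\sup\big(P_n(t,a-z)+P_n(t,a+z)\big)^+,$$
where the suprema are over $t\in[t_0,T]$ and $z\ge0$. We show by induction that both vanish. Assume $a_{n-1}=0$. Since $r\le a$, the continuation value $P_{n-1}(\sigma,r_\sigma)$ after an adjustment at time $\sigma$ is non-positive.

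First follow one firm from $a-z$ until it hits $a$, adjusts, or reaches time $T$. Its continuation value is at most $s_n/2$ in the first case, and at most $0$ in the others. Hence $a_n\le s_n/2$.

Next follow two firms from $a\pm z$, with opposite Brownian increments and the same Poisson process, until one of them adjusts. If neither adjusts by time $T$, their contributions cancel. Otherwise, by (4.2), the firm that is then above $a$ adjusts, and it contributes at most $0$. The other contributes at most $a_n$. Hence $s_n\le a_n$.

It follows that $a_n=s_n=0$. Letting $n\to\infty$ gives (4.6).

For $x>a$, stop the firm when it hits $a$ or adjusts. By (4.6),
$$P(t,x)\le a+\mathbb E_{t,x}\big[(\xi_T-a)^+;\ \tau>T\big].$$
By (4.4), $\xi$ stays in $[-3M-R(0),3M+R(0)]$ before $\tau$. Taking $t=0$ and $a=M$ gives (4.7). The probability of staying in this interval decays exponentially in $T-t$, and the Markov property at time $t$ then gives (4.8).

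For (4.9), let $a=\max(\overline y,-\delta)$, so that $m_\delta(a-z)\ge m_\delta(a+z)$ for $z\ge0$. With $\bar P=P(0,\cdot)-a$,
$$X^y_T-a=\int_0^\infty\Big[\big(m_\delta(a-z)-m_\delta(a+z)\big)\bar P(a-z)+m_\delta(a+z)\big(\bar P(a-z)+\bar P(a+z)\big)\Big]dz\le0 .$$
The lower bounds are symmetric. ∎

### A.3 The Lipschitz estimate

Let $\|y\|,\|\hat y\|\le\nu$ and $\eta=\|\hat y-y\|\le2\nu$. Hats mark objects associated with $\hat y$, and the superscript $0$ marks those associated with the zero target. The constants $C$, and those implicit in $O(\cdot)$, depend only on $(\rho,\zeta,\psi)$. The symbol $o(\cdot)$ refers to $\nu\to0$, uniformly in time and in the targets. Put $v=V_x=-W_x$. By Proposition 4.1, $v$ is continuous, is Lipschitz in $x$, and vanishes on $\mathcal S$.

We use the following interior estimate.

> **(I)** Let $F$ be a bounded solution of $F_t+F_{xx}-kF+a_0(t)+a_1(t)x=0$ in a strip $|x|<d$, with $k\ge0$ and $a_0,a_1$ bounded. On any smaller strip, each $x$-derivative of $F$ at time $t$ is bounded by a constant times the supremum of $|F|+|a_0|+|a_1|$ over times in $[t,t+1]$. This also holds up to a terminal time at which $F$ is affine in $x$.

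Subtracting a solution that is affine in $x$ reduces (I) to the usual estimate for the heat equation.

For the zero target, $V^0$ is independent of time, even, and non-decreasing on $[0,\infty)$. So $\mathcal C^0_t=(-b,b)$ for some finite $b>0$. On this interval $v^0_{xx}-\beta v^0+2x=0$, with $v^0(0)=v^0(b)=0$. Hence
$$v^0(x)=\frac2\beta\Big(x-b\,\frac{\sinh(\sqrt\beta x)}{\sinh(\sqrt\beta b)}\Big),\qquad|x|\le b. \tag{A.4}$$
In particular, $v^0>0$ on $(0,b)$, $v^0_x(0)>0$, and $g^0(b)=v^0_x(b-)<0$.

**Lemma A.1.** *For small $\nu$, $\mathcal C_t$ is an interval $(l_t,u_t)$, with $l_t=-b+o(1)$ and $u_t=b+o(1)$, and $(x-r_t)v(t,x)\ge0$. The path $r$ is Lipschitz, $|r|+|\dot r|=O(\nu)$, and*
$$c_t=\beta\psi+V_{xx}(t,r_t)+(r_t-y_t)^2. \tag{A.5}$$
*The differences $\hat r-r$ and $\hat c-c$ are $O(\eta)$, as are $\hat V-V$ and its $x$-derivatives on $|x|\le3b/4$.*

*Proof.* By (4.5), $\hat V-V=O(\eta)$. Taking $\hat y=0$ gives $W=W^0+O(\nu)$, so $\mathcal C_t$ contains $[-b+o(1),b-o(1)]$. On $\mathcal C$,
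$$V_t+V_{xx}-\beta V+(x-y_t)^2+\zeta\mu_t=0,\qquad v_t+v_{xx}-\beta v+2(x-y_t)=0. \tag{A.6}$$
So (I) gives the bounds on the derivatives of $\hat V-V$.

On $[-\nu,\nu]$, comparison with $V^0$ shows that $v_x$ is bounded below by a positive constant, and that $v$, $v_{xx}$ and hence $v_t$ are $O(\nu)$. By (4.2), $V(t,\cdot)$ is monotone on each side of this interval. Therefore $v$ changes sign only at $r_t$, $\mathcal C_t$ is an interval, $\dot r=O(\nu)$, and $\hat r-r=O(\eta)$.

The function $W$ has its global maximum $\psi$ at $(t,r_t)$, so $W_t$ vanishes there for almost every $t$. The equation $W_t+W_{xx}-\beta W+g=0$ gives (A.5), and hence $\hat c-c=O(\eta)$. In particular, $g$ is bounded above by a negative constant on $|x|\ge b$. Since $W(\cdot,\pm b)=O(\nu)$, (B) gives $\max(u_t,-l_t)\le b+O(\sqrt\nu)$. ∎

**Lemma A.2.** *Each of $|\hat l_t-l_t|$, $|\hat r_t-r_t|$ and $|\hat u_t-u_t|$ is at most $(1+o(1))\eta$. Moreover, $\hat v-v=O(\eta)$ on $[0,\infty)\times\mathbb R$.*

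*Proof.* **Step 1: expansion.** Write $\hat g-g=2x(\hat y-y)+\gamma$, where $\gamma=\hat c-c-\hat y^2+y^2=O(\eta)$. By (4.1),
$$\mathbb E_{t,x}\int_t^{\tau}e^{-\beta(s-t)}(\hat g-g)(s,\xi_s)\,ds\le(\hat W-W)(t,x)\le\mathbb E_{t,x}\int_t^{\hat\tau}e^{-\beta(s-t)}(\hat g-g)(s,\xi_s)\,ds .$$
Let $|x|\le3b/4$, and let $\tau^0$ be the exit time from $(-b,b)$. By Lemma A.1, $\tau$, $\hat\tau$ and $\tau^0$ lie between the exit times from two intervals with endpoints $\pm b+o(1)$. So they differ by $o(1)$ in $L^1$. Thus $\hat W-W=F_1+F_2+o(\eta)$, where
$$F_1=\mathbb E_{t,x}\int_t^{\tau^0}e^{-\beta(s-t)}\,2\xi_s(\hat y_s-y_s)\,ds,\qquad F_2=\mathbb E_{t,x}\int_t^{\tau^0}e^{-\beta(s-t)}\gamma_s\,ds .$$
The remainder solves the homogeneous equation. By (I), its $x$-derivatives are also $o(\eta)$ on $|x|\le b/2$.

The function $F_1$ is odd in $x$, so its integral may be stopped when $\xi$ hits $0$. The same formula with $\hat y-y$ replaced by $1$ represents $v^0$. Therefore
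$$|F_1(t,x)|\le\eta\,v^0(x)\quad(0\le x\le b),\qquad|\partial_xF_1(t,0)|\le\eta\,v^0_x(0). \tag{A.7}$$

**Step 2: $\gamma$ is negligible.** Put $\Gamma_t=\int_t^\infty e^{-\beta(s-t)}\gamma_s\,ds$. Then $F_2=\Gamma_t-\mathbb E_{t,x}[e^{-\beta(\tau^0-t)}\Gamma_{\tau^0}]$, and the law of $\tau^0-t$ does not depend on $t$. The equation $(\partial_t+\partial_{xx}-\beta)F_2=-\gamma$ therefore gives
$$-\partial_{xx}F_2(t,x)=\mathbb E_{t,x}\big[e^{-\beta(\tau^0-t)}\gamma_{\tau^0}\big].$$
By (A.5) and Lemma A.1, $\gamma_t=-(\hat W-W)_{xx}(t,0)+O(\nu\eta)$. Since $\partial_{xx}F_1(t,0)=0$, we obtain
$$\|\gamma\|\le\|\gamma\|/\cosh(\sqrt\beta b)+o(\eta).$$
Hence $\gamma$, $\hat c-c$ and $F_2$ are $o(\eta)$.

**Step 3: the reset point.** We have $\hat v(t,\hat r_t)=v(t,r_t)=0$, and $F_2$ is even. It follows that
$$\big(v^0_x(0)+o(1)\big)(\hat r_t-r_t)=\partial_xF_1(t,0)+o(\eta).$$
Now use (A.7).

**Step 4: the boundaries.** Fix $K\in(1,2]$. For small $\nu$, (A.7) gives
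$$\hat W(t,b/2)\le W(t,b/2)+\eta v^0(b/2)+o(\eta)\le W(t,b/2-K\eta).$$
For $x\ge b/2$ we also have
$$g(t,x-K\eta)-\hat g(t,x)=\big(K\eta-(\hat y_t-y_t)\big)(2x-K\eta-y_t-\hat y_t)-(\hat c_t-c_t)\ge0 .$$
Start $\xi$ at $x\ge b/2$, and let $\sigma$ be the earlier of $\hat\tau$ and the hitting time of $b/2$. Then
$$\hat W(t,x)\le\mathbb E_{t,x}\Big[\int_t^\sigma e^{-\beta(s-t)}g(s,\xi_s-K\eta)\,ds+e^{-\beta(\sigma-t)}W(\sigma,\xi_\sigma-K\eta)\Big]\le W(t,x-K\eta).$$
So $\hat u_t\le u_t+K\eta$. The other three inequalities follow by symmetry.

Finally, $v$ and $\hat v$ are Lipschitz in $x$ and vanish outside their bands. So $\hat v-v=O(\eta)$ outside $\mathcal C\cap\hat{\mathcal C}$. Inside this set, use (A.6) and stop at $\tau\wedge\hat\tau$. ∎

It remains to pass from the thresholds to the average gap. Fix $T$, recall $P$ from Section 4.2, and put $p_t=P(t,r_t)$.

**Lemma A.3.** *For every sufficiently small $\kappa>0$ and small $\nu$, the function $p$ is Lipschitz and $|\dot p_t|\le C\sqrt\nu\,e^{-\kappa(T-t)}$, uniformly in $T$.*

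*Proof.* In the strip $|x|<3b/4$, we have $P_t+P_{xx}-\zeta P+\zeta p=0$ and $P(T,x)=x$. By (I), the $x$-derivatives of $P$ are bounded on $|x|\le b/2$. So $p$ is Lipschitz, and
$$\dot p_t=-P_{xx}(t,r_t)+\dot r_tP_x(t,r_t). \tag{A.8}$$

Apply (4.6) with $a=\nu$, and its mirror statement with $a=-\nu$. This gives $|p|\le\nu$, and $P(t,x)+P(t,-x)=O(\nu)$ for $|x|\le b/4$. Applying (I) to this sum yields $P_{xx}(t,0)=O(\nu)$. By (A.8), $\dot p=O(\nu)$.

For a second bound, note that from any starting point the feedback process visits $[-\nu,\nu]$ within time $1/2$ with probability bounded below. Indeed, if the uncontrolled path hits $0$, the controlled one either hits $0$ or is reset first. By comparison with Brownian motion killed at rate $\zeta$ and outside $(-b/2,b/2)$, its law after one unit of time dominates a fixed multiple of Lebesgue measure on $[-b/4,b/4]$. The oscillation of $P(t,\cdot)$ therefore contracts by a fixed factor over each unit of time. So it is at most $Ce^{-2\kappa(T-t)}$ for small $\kappa$.

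For $s\in[t,t+1]$ with $t+1\le T$, the values of $P(s,\cdot)$ lie between the infimum and supremum of $P(t+1,\cdot)$. Applying (I) to $P$ minus a constant, and using (A.8), gives $|\dot p_t|\le Ce^{-2\kappa(T-t)}$. This bound is trivial when $T-t<1$. The claim is the geometric mean of the two bounds. ∎

By (A.4) and $\rho\le\beta$, we can fix $\kappa$ so small that, for some $c_1>0$,
$$2x-(\kappa+\rho)v^0(x)\ge c_1x\qquad(x\ge0).$$
For $\varepsilon\in(0,1)$ and $t\le T$, put $\chi_t=e^{-\kappa(T-t)}$ and
$$Z=P-p+\varepsilon\chi v,\qquad H=\dot p+\varepsilon\chi\big(2(x-y)-(\kappa+\rho)v\big).$$
The function $Z$ is bounded, and it vanishes on $\mathcal S$ and at $x=r_t$. The strong Markov property for $P$ and equation (A.6) for $v$ give, for every stopping time $\sigma\le\tau\wedge T$,
$$Z(t,x)=\mathbb E_{t,x}\Big[\int_t^\sigma e^{-\zeta(s-t)}H(s,\xi_s)\,ds+e^{-\zeta(\sigma-t)}Z(\sigma,\xi_\sigma)\Big]. \tag{A.9}$$
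Lemma A.2 with $\hat y=0$ gives $v=v^0+O(\nu)$. With Lemma A.3, this yields
$$H(t,x)\ge\chi_t\big(\varepsilon c_1(x-r_t)-C\sqrt\nu\big)\qquad(x\ge r_t). \tag{A.10}$$
The mirror inequality holds for $x\le r_t$.

**Lemma A.4.** *If $\nu$ is small enough, depending on $\varepsilon$ but not on $T$, then $H\ge0$ for $x\ge b/2$, and $(x-r_t)Z(t,x)\ge0$ everywhere.*

*Proof.* The first claim follows from (A.10). For the second, let
$$\Phi(t,x)=a\,\chi_t\,d^2\big((b/2-d)^+\big)^2,\qquad d=x-r_t\ge0 .$$
Since $\dot r$ is bounded, $\Phi_t+\Phi_{xx}-\zeta\Phi\ge a\chi_t(b^2/2-Cd)$ for all $d\ge0$. Choose $a>0$ so small that $aC\le\varepsilon c_1$ and $\Phi(T,x)\le x-r_T$. By (A.10), $\Phi_t+\Phi_{xx}-\zeta\Phi+H\ge0$ for small $\nu$.

Start $\xi$ at $x>r_t$. Let $\sigma$ be the earliest of $\tau$, $T$ and the first time $\xi$ meets $r$. Then $\Phi\le Z$ at time $\sigma$. Indeed, both vanish at $r$ and on $\mathcal S$, while $Z(T,x)\ge x-r_T$ on $(r_T,u_T)$. Itô's formula and (A.9) give $Z\ge\Phi\ge0$. The case $x<r_t$ is symmetric. ∎

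*Proof of Proposition 4.3.* Fix $\varepsilon\in(0,1)$ and $K=1+\varepsilon$, and take $\nu\le\varepsilon$ small enough for the preceding lemmas. Let $x$ and $\hat x$ be the two feedback processes, and put $z=\hat x+K\eta$. By Lemma A.2, the boundaries and the reset point of $z$ lie weakly to the right of $l$, $u$ and $r$ respectively. Its lower boundary remains below $r$.

**Step 1: comparison.** We claim that
$$\mathbb E\Big[Z(T,z_T)+\int_0^TH(s,z_s)\,ds\Big]\ge\mathbb EZ(0,z_{0-}), \tag{A.11}$$
with equality when $z$ is replaced by $x$.

Let $\tilde\tau$ be the exit time of $\xi$ from the band of $z$. Before $\tilde\tau$, the path can enter $\mathcal S$ only on the right. Split $[t,\tilde\tau\wedge T]$ into alternating periods. A period of the first kind ends on entry into $\mathcal S$, and one of the second kind ends on the next visit to $b/2$. By continuity of paths there are finitely many periods. On those of the first kind, (A.9) applies. On those of the second kind, $H\ge0$, and $Z$ starts at zero and ends non-negative. Hence (A.9) holds with "$\le$" in place of "$=$" for $\sigma=\tilde\tau\wedge T$.

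The factor $e^{-\zeta(s-t)}$ in (A.9) is the probability that no free adjustment has occurred. By Lemma A.4, $Z\le0$ just before each paid adjustment of $z$, and $Z\ge0$ just after every adjustment. So, if $z$ starts from $x$ at time $t$ and $\sigma_1$ is its next adjustment time,
$$Z(t,x)\le\mathbb E\Big[\int_t^{\sigma_1\wedge T}H(s,z_s)\,ds+Z(\sigma_1\wedge T,z_{\sigma_1\wedge T})\Big].$$
Iteration and bounded convergence give (A.11). For the process $x$, every step is an equality.

**Step 2: the terms containing $v$.** By (A.6), $v(t,x)$ is the expected integral of $2e^{-\rho(s-t)}(x_s-y_s)$ up to the next adjustment. Later periods contribute zero, because $v$ vanishes at the reset point. Therefore
$$\mathbb Ev(t,x_t)=2\int_t^\infty e^{-\rho(s-t)}(X^y_s-y_s)\,ds,$$
and likewise for $\hat y$. By Lemma A.2, $v(t,z_t)=\hat v(t,\hat x_t)+O(\eta)$. With $\Delta=\|X^{\hat y}-X^y\|<\infty$, we get
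$$|\mathbb Ev(t,z_t)-\mathbb Ev(t,x_t)|+|\mathbb Ez_t-\mathbb Ex_t|\le C(\eta+\Delta). \tag{A.12}$$

**Step 3: the initial term.** We have
$$\mathbb EZ(0,z_{0-})-\mathbb EZ(0,x_{0-})=\int Z(0,x)\big(m_\delta(x-K\eta)-m_\delta(x)\big)dx .$$
The second factor is $O(\eta)$ and has the sign of $x+\delta-K\eta/2$. By Lemma A.4, the integrand can be negative only between $r_0$ and $-\delta+K\eta/2$. Since $Z$ is bounded and has bounded support, the integral is at least $-C\eta\min(1,\delta+3\nu)$.

**Step 4: conclusion.** At time $T$ we have $P(T,x_T)=x_T$. Also $P(T,z_T)\le z_T$, because either $z_T\in\mathcal C_T$ or $z_T\ge u_T>r_T$. Subtract the equality for $x$ from (A.11), and use (A.12), Step 3 and $\int_0^T\chi\le1/\kappa$. This gives
$$X^y_T-X^{\hat y}_T\le K\eta+C\varepsilon(\eta+\Delta)+C\eta\min(1,\delta+3\nu).$$
Here $C$ is independent of $\varepsilon$, $T$ and $\delta$. Exchange $y$ and $\hat y$, and take the supremum over $T$. For small $\varepsilon$ the term $C\varepsilon\Delta$ can be absorbed, leaving
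$$\Delta\le\big(1+C\varepsilon+C\min(1,\delta)\big)\eta .$$
Renaming $\varepsilon$ completes the proof. ∎
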